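# Counting edges between abelian ideals by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of the Hasse diagram of abelian ideals of a Borel subalgebra are labelled by affine simple roots. Panyushev proved, case by case, that in rank $n$ each label occurs $2^{n-2}$ times, except in type $C_n$. We give a short uniform proof, which also explains the exception. The ideals correspond to the points of $\mathbb F_2^n$, and those that meet an edge with a given label are the solutions of one affine equation.

## 1. The theorem and its history

Let $\Delta$ be a reduced irreducible root system spanning an $n$-dimensional Euclidean space $V$. Write $\Delta^+$ for the positive roots, $\alpha_1,\dots,\alpha_n$ for the simple roots, $\theta$ for the highest root, $W$ for the Weyl group and $Q^\vee$ for the coroot lattice.

We regard roots as linear functions on $V$ and write $\delta$ for the constant function $1$. The *affine roots* are the functions $\gamma+k\delta$ with $\gamma\in\Delta$ and $k\in\mathbb Z$. Put $\alpha_0=\delta-\theta$, and let $s_i$ be the reflection in the hyperplane $\alpha_i=0$. The affine Weyl group $\widehat W=Q^\vee\rtimes W$ acts on $V$, and on affine roots by $w\beta=\beta\circ w^{-1}$. We write $\beta>0$ or $\beta<0$ according to the sign of $\beta$ on the fundamental alcove
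$$A=\{x: 0<\gamma(x)<1\text{ for all }\gamma\in\Delta^+\}.$$

An *abelian ideal* is an upper set $I$ of the root poset $\Delta^+$ such that no sum of two elements of $I$ is a root. These are the root sets of the abelian ideals of a Borel subalgebra. Order them by inclusion. The edges of the Hasse diagram are the pairs $\{I,\,I\setminus\{\gamma\}\}$ with $\gamma$ minimal in $I$.

For each $I$ there is a unique $w_I\in\widehat W$ such that
$$\{\beta>0: w_I\beta<0\}=\{\delta-\gamma:\gamma\in I\}.$$
The *type* of the edge $\{I,\,I\setminus\{\gamma\}\}$ is $w_I(\gamma-\delta)$, which is one of $\alpha_0,\dots,\alpha_n$. Both assertions are reproved below. Let $e_i$ be the number of edges of type $\alpha_i$.

**Theorem** (Panyushev [P1, Theorems 4.1, 4.10, 4.13]).

1. *If $\Delta$ is not of type $C_n$, then $e_i=2^{n-2}$ for $i=0,\dots,n$.*
2. *If $\Delta$ is of type $C_n$, with long simple root $\alpha_n$, then $e_0=2^{n-1}$, $e_n=0$, and $e_i=2^{n-2}$ for $0<i<n$. This includes $A_1=C_1$ and $B_2=C_2$.*

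*In particular, the total number of edges is always $(n+1)2^{n-2}$.*

The statement in [P1] that $e_i$ depends only on the length of $\alpha_i$ must exclude type $C_n$, where $\alpha_0$ and $\alpha_n$ are both long. The values above are the ones computed there.

**Previous work.** Peterson introduced the elements $w_I$ and proved that there are $2^n$ abelian ideals (see Kostant [K]). Cellini and Papi [CP] identified the ideals with the alcoves in $2A$. Panyushev deduced the total number of edges by a short count of walls.

His proof of parts 1 and 2 goes through the classification. It assigns a class to every root that lies in an abelian ideal. It then uses Ferrers diagrams, binomial identities and a symmetry due to Suter for the classical series, and tables of classes for the exceptional systems. The symmetries of the Hasse graph are studied in [S, CMP], and a model of it by words in type $A$ appears in [TW]. I know of no earlier case-free proof of parts 1 and 2.

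Two further known ideas enter our proof.

- The Kostant–Peterson points $z_I=w_I(0)$ represent the classes of $Q^\vee/2Q^\vee$; see [K] and [P3, §3].
- Panyushev [P2] showed that the entries $-1$ and $+1$ of the vector $(\alpha_i(z_I))_i$ count the edges going down and up from $I$.

**What is new.** Our contribution is to combine these ideas by counting both ends of every edge. The condition $\alpha_i(z_I)=\pm1$ then becomes a parity condition on $Q^\vee/2Q^\vee$, and we obtain
$$2e_i=\#\{z\in Q^\vee/2Q^\vee:\ \alpha_i(z)\text{ is odd}\}.\tag{$*$}$$
This identity replaces the whole case analysis.

We assume no result about abelian ideals. Section 2 reproves the classical alcove correspondence, which is needed to define the types. Section 3 proves the theorem. Section 4 contains two complements that the proof does not use.

## 2. Background: ideals as alcoves

The *alcoves* are the connected components of the complement of the zero sets of the affine roots. An alcove is determined by the signs of the affine roots on it. We use the following textbook facts ([B, Ch. VI, §2], [H, Ch. 4]).

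- **(F1)** The map $w\mapsto w^{-1}A$ is a bijection from $\widehat W$ to the set of alcoves.
- **(F2)** The alcoves separated from $C=w^{-1}A$ by exactly one hyperplane are its *neighbours* $(s_iw)^{-1}A$, $0\le i\le n$. The only affine root that is positive on $C$ and negative on the $i$-th neighbour is the *wall root* $w^{-1}\alpha_i$.
- **(F3)** Every affine root that is positive on $C$ is a non-negative integer combination of the wall roots of $C$.

Let $C$ be an alcove in $2A$, so that $0<\gamma<2$ on $C$ for all $\gamma\in\Delta^+$. Put
$$I(C)=\{\gamma\in\Delta^+:\gamma>1\text{ on }C\}.$$
The affine roots that are positive on $C$ are those with constant term at least $2$, together with
$$\gamma-\delta\ \ (\gamma\in I(C)),\qquad \gamma\ \ (\gamma\in\Delta^+),\qquad \delta-\gamma\ \ (\gamma\in\Delta\setminus I(C)).\tag{1}$$

**Lemma** (Peterson; Cellini–Papi). *The map $C\mapsto I(C)$ is a bijection from the alcoves in $2A$ to the abelian ideals.*

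*Proof.* The inequalities $0<\gamma<2$ show that $I(C)$ is an abelian ideal, and by (1) it determines $C$.

We prove surjectivity by induction on $|I|$, starting from $I(A)=\varnothing$. Let $\gamma$ be minimal in $I$, and let $I\setminus\{\gamma\}=I(C)$. It suffices to show that $\delta-\gamma$ is a wall root of $C$, because the corresponding neighbour then lies in $2A$ and has ideal $I$.

Expand $\delta-\gamma$ by (F3) and pair the linear parts with $\gamma$. Some wall root $\beta=\mu+k\delta$ that occurs in the expansion has $(\mu,\gamma)<0$. Thus $\mu+\gamma$ is a root or zero, and $\beta'=\delta-\gamma-\beta$ is non-negative on $C$.

Suppose that $\mu+\gamma$ is a root. Then $\beta$ and $\beta'$ are affine roots that are positive on $C$. Their constant terms are at least $-1$ and add up to $1$. So, in some order, they are
$$\eta+l\delta\quad\text{and}\quad(1-l)\delta-(\gamma+\eta),\qquad l\in\{0,-1\},$$
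where $\eta$ and $\gamma+\eta$ are roots.

- If $l=0$, then $\eta\in\Delta^+$. Hence $\gamma+\eta\in I\setminus\{\gamma\}=I(C)$, which contradicts (1).
- If $l=-1$, then $\eta\in I$ by (1). This is impossible because $I$ is abelian.

Therefore $\mu=-\gamma$, so $\beta=k\delta-\gamma$ and $\beta'=(1-k)\delta$. Their signs on $C$ force $k=1$. ∎

Write $C_I$ for the alcove of $I$. By (1), the affine roots that are positive on $A$ and negative on $C_I$ are the $\delta-\gamma$ with $\gamma\in I$. So, by (F1), the element $w_I$ exists, is unique, and is given by $C_I=w_I^{-1}A$.

## 3. Proof of the theorem

Put $z_I=w_I(0)\in Q^\vee$.

**Step 1.** *The ideal $I$ lies on exactly one edge of type $\alpha_i$ if $\alpha_i(z_I)$ is odd, and on none if it is even.*

The hyperplanes separating $C_I$ from $C_{I'}$ are the hyperplanes $\gamma=1$ with $\gamma$ in the symmetric difference of $I$ and $I'$. By (F2), $\{I,I'\}$ is therefore an edge exactly when $w_{I'}=s_iw_I$ for some $i$. This relation is symmetric, so to find the type we may assume $I'=I\setminus\{\gamma\}$. Then (F2) gives $\gamma-\delta=w_I^{-1}\alpha_i$, so the type is $\alpha_i$.

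It remains to decide, for any $I$, whether the $i$-th neighbour of $C_I$ lies in $2A$. The wall between the two alcoves has an equation $\gamma=k$ with $\gamma\in\Delta^+$. It meets the closure of $2A$, so $k\in\{0,1,2\}$. Crossing it leaves $2A$ if $k$ is $0$ or $2$, and stays in $2A$ if $k=1$. Finally, up to sign, $k$ is the constant term of the wall root, which is
$$(w_I^{-1}\alpha_i)(0)=\alpha_i(z_I).$$

**Step 2.** *The map $I\mapsto z_I+2Q^\vee$ is a bijection onto $Q^\vee/2Q^\vee$.*

The group $\widehat W$ acts transitively on $Q^\vee/2Q^\vee$, and the stabiliser of $0$ is $G=2Q^\vee\rtimes W$. So we must show that each coset $wG$ contains exactly one $w_I$.

The group $G$ is the conjugate of $\widehat W$ by $x\mapsto2x$. By (F1), it permutes the doubled alcoves $2C$ simply transitively. These are cut out by the hyperplanes $\gamma=k$ with $k$ even, so $w^{-1}A$ lies in exactly one of them. Hence exactly one $g\in G$ satisfies $(wg)^{-1}A\subset2A$. By the Lemma, this inclusion says that $wg$ is one of the $w_I$.

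**Step 3.** *Counting.*

Each edge has two ends, so Steps 1 and 2 give $(*)$. Now $\alpha_i\bmod2$ is an affine function on $Q^\vee/2Q^\vee\cong\mathbb F_2^n$.

- If it is not constant, it equals $1$ at exactly half of the points. Hence $e_i=2^{n-2}$.
- If it is constant, its value is $\alpha_i(0)$. Hence $e_i=2^{n-1}$ if $i=0$, and $e_i=0$ otherwise.

The function is constant exactly when the linear part of $\alpha_i$ is a root that takes only even values on $Q^\vee$. This property of a root is $W$-invariant, so it suffices to test a simple root $\alpha$. The Cartan integers $(\alpha,\alpha_j^\vee)$ are all even exactly when every bond at $\alpha$ in the Dynkin diagram is double, with $\alpha$ at its long end. This describes the long simple root of $C_n$, $n\ge1$, and no other node of a connected Dynkin diagram.

So the constant case occurs precisely for the long affine simple roots $\alpha_0$ and $\alpha_n$ of $C_n$. This proves parts 1 and 2. Summing over $i$ gives the total. ∎

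**Remark.** Since $w_{I'}=s_iw_I$ implies $z_{I'}=s_iz_I$, the proof identifies the whole labelled, undirected Hasse graph. Its vertex set is $Q^\vee/2Q^\vee$, and $z$ is joined to $s_iz$ by an edge of type $\alpha_i$ whenever $\alpha_i(z)$ is odd.

For example, in type $A_2$ write $z=a\alpha_1^\vee+b\alpha_2^\vee$ as the word $ab$. Modulo $2$ we have $\alpha_0=1+a+b$, $\alpha_1=b$ and $\alpha_2=a$. The graph is the star that joins $11$ to $00$, $01$ and $10$, with types $\alpha_0$, $\alpha_1$ and $\alpha_2$.

## 4. Two complements

### The covering polynomial

Let $\kappa(I)$ be the number of minimal elements of $I$. The polynomial $K(q)=\sum_Iq^{\kappa(I)}$ is computed separately for each root system in [P1, §5] and [P2]. The parity argument gives one formula for all of them.

For $J\subset\{0,\dots,n\}$, let $N_J$ be the number of solutions in $Q^\vee/2Q^\vee$ of the linear system $\alpha_j(z)\equiv1\pmod 2$, $j\in J$. Call $J$ *orthogonal* if the linear parts of the $\alpha_j$, $j\in J$, are pairwise orthogonal.

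**Proposition A.** $\displaystyle K(1+t)=\sum_{J\text{ orthogonal}}N_J\,(t/2)^{|J|}$.

*Proof.* The left side counts, with weight $t^{|J|}$, the pairs $(I,J)$ such that an edge of type $\alpha_j$ goes down from $I$ for every $j\in J$. Neither the sum nor the difference of two distinct minimal elements of $I$ is a root, so these elements are orthogonal. Applying $w_I$ shows that $J$ is orthogonal.

Fix an orthogonal $J$. By Steps 1 and 2, exactly $N_J$ ideals lie on edges of all the types $\alpha_j$, $j\in J$. For such an ideal, the $j$-th wall root has the form $\gamma-\delta$ if the edge goes down and $\delta-\gamma$ if it goes up. Accordingly $\alpha_j(z_I)$ is $-1$ or $+1$.

Crossing that edge replaces $z_I$ by $s_jz_I$. This reverses the sign of $\alpha_j(z_I)$ and fixes the other values indexed by $J$. So all $2^{|J|}$ sign patterns occur equally often, and $N_J/2^{|J|}$ ideals have all signs negative. ∎

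### Edges of the root poset

Panyushev also counts the edges of each type in $\Delta^+$ itself [P1, Theorems 1.1, 1.2], treating short roots case by case. One computation handles both lengths.

Let $\rho$ be half the sum of the positive roots, $h$ the Coxeter number, and $h^*=(\rho,\theta^\vee)+1$. In a simply-laced system we call every root long, and $h^*=h$.

**Proposition B.** *For a simple root $\alpha$, let $e$ be the number of pairs $(\nu,\nu+\alpha)$ of positive roots. If $\alpha$ is long, then $e=h^*-2$. If $\alpha$ is short, then $e=h-2$, except in $G_2$, where $e=h-3$.*

*Proof.* The set $\Delta^+\setminus\{\alpha\}$ is a disjoint union of complete $\alpha$-strings. On a string with $d$ edges, where $d\le3$, the values of $(\nu,\alpha^\vee)$ are $-d,-d+2,\dots,d$. Their absolute values add up to $2d$ if $d\le2$, and to $2d+2$ if $d=3$. Hence
$$\sum_{\nu\in\Delta^+}|(\nu,\alpha^\vee)|=2+2e+2m,$$
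where $m$ is the number of strings with three edges. We have $m=1$ for the short simple root of $G_2$, and $m=0$ otherwise.

The left side is half the corresponding sum over $\Delta$. It is therefore unchanged when $\alpha$ is replaced by its dominant $W$-conjugate $\tilde\alpha$, and so it equals $2(\rho,\tilde\alpha^\vee)$. Thus $e=(\rho,\tilde\alpha^\vee)-1-m$.

If $\alpha$ is long, then $\tilde\alpha=\theta$ and $(\rho,\tilde\alpha^\vee)=h^*-1$. If $\alpha$ is short, then $\tilde\alpha^\vee$ is the highest root of the dual system, and $(\rho,\tilde\alpha^\vee)$ is its height, which is $h-1$ [B, Ch. VI, §1.11]. ∎

## References

[B] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres IV–VI*, Hermann, 1968.

[CMP] P. Cellini, P. Möseneder Frajria and P. Papi, Symmetries of the poset of abelian ideals in a Borel subalgebra, *J. Lie Theory* 24 (2014), 199–224.

[CP] P. Cellini and P. Papi, ad-nilpotent ideals of a Borel subalgebra, *J. Algebra* 225 (2000), 130–141.

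[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[K] B. Kostant, The set of abelian ideals of a Borel subalgebra, Cartan decompositions, and discrete series representations, *Internat. Math. Res. Notices* 1998, no. 5, 225–252.

[P1] D. I. Panyushev, The poset of positive roots and its relatives, *J. Algebraic Combin.* 23 (2006), 79–101. Our numbering follows arXiv:math/0502385.

[P2] D. I. Panyushev, Two covering polynomials of a finite poset, with applications to root systems and ad-nilpotent ideals, arXiv:math/0502386.

[P3] D. I. Panyushev, Abelian ideals of a Borel subalgebra and subsets of the Dynkin diagram, arXiv:1008.1850.

[S] R. Suter, Abelian ideals in a Borel subalgebra of a complex simple Lie algebra, *Invent. Math.* 156 (2004), 175–221.

[TW] H. Thomas and N. Williams, Cyclic symmetry of the scaled simplex, arXiv:1207.5240.
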